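\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\tr{\,{\rm tr}\,}
\def\vev#1{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Partial Supersymmetry with a Screened Higgs Mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In partly supersymmetric theories a supersymmetric composite Higgs is coupled to gauge fields that do not respect supersymmetry, and it acquires a mass squared of order $g^2$. We present theories in which this contribution cancels without tuning, even for hard supersymmetry breaking of order one. The cancellation is exact in the strong dynamics. It requires the square of the $D$-term operator to be irrelevant, whereas in the minimal AdS$_5$ models this operator is known to be relevant. We show that a bulk Chern--Simons term can reverse the sign of its anomalous dimension, with no anomaly in the gauged symmetry. The gauge contribution to the Higgs mass squared then starts at order $g^4$, and emergent supersymmetry becomes stable in the infrared. The quartic coupling is fixed by $4\tilde g^2-3g^2$, where $\tilde g$ is the gaugino coupling, and gives a 125 GeV Higgs boson for $\tilde g\simeq1.1\,g$.
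\end{abstract}

\section{Introduction}

A scalar coupled to a non-supersymmetric gauge field normally receives a mass of order $g/4\pi$ times the scale at which the gauge loop is cut off. Gherghetta and Pomarol \cite{gp} showed that this scale can be low even when supersymmetry is broken at $\Lambda\sim M_P$. If the Higgs is a bound state of size $L$ of a superconformal theory (SCFT), the SU(2)$_L$ loop gives
\begin{equation}
m_H^2\simeq(0.14/L)^2\ \propto\ g^2\, .
\label{old}
\end{equation}
Since $|m_H|\simeq88$ GeV, this is natural only for $1/L\lesssim0.6$ TeV. Their model also predicted a Higgs boson lighter than about 120 GeV.

The closest work to ours is that of Sundrum \cite{sundrum}, who added light gauginos. These cancel Eq.~(\ref{old}) to the extent that the gauge, gaugino and $D$-term couplings are equal. He also found an obstacle. The $D$-term coupling multiplies the operator $J^aJ^a$, where $J^a$ is the scalar partner of the current. This operator has dimension $4+\gamma$, and 5D super-Yang--Mills theory gives $\gamma<0$. A departure from supersymmetry is therefore amplified by $(\Lambda L)^{|\gamma|}$, and must be small to begin with. Later models build on this framework \cite{later}. A recent construction that combines supersymmetry with Higgs compositeness leaves the little hierarchy aside \cite{agrs}.

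Here we will remove both the obstacle and the contribution (\ref{old}). We first show that if no relevant or marginal singlet appears in the product of two currents, the order-$g^2$ mass vanishes for {\it arbitrary} values of the three couplings. We then construct weakly coupled AdS$_5$ theories with this property. In them the leading gauge contribution is
\begin{equation}
m_H^2\sim-\frac{(\tilde g^2-g^2)^2}{\gamma\, g_*^2}\,\frac{1}{\pi^2L^2}\, ,\qquad \gamma>0\, ,
\label{new}
\end{equation}
where $g_*$ is the 5D gauge coupling in AdS units. For a given strong sector, the ratio of the induced mass to $1/L$ thus improves from order $g$ to order $g^2$.

Several of the ingredients are known. That supersymmetry can emerge when an SCFT has no relevant singlets was discussed in Refs.~\cite{emergent}. We use the current correlators of general gauge mediation \cite{ggm} and a sum rule of Weinberg's type \cite{weinberg}. The suppression of a combination of couplings by conformal running is familiar from Refs.~\cite{seq}. Positive anomalous dimensions for bilinears of {\it chiral} operators were obtained in AdS$_5$ in Ref.~\cite{fs}. To our knowledge the positive anomalous dimension of $J^aJ^a$, and the resulting Higgs potential, are new. As in Refs.~\cite{gp,sundrum}, our examples are effective 5D theories.

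\section{Screening in partly supersymmetric theories}

\subsection{A sum rule for the potential}
\label{sumsec}

Consider an $N=1$ SCFT with a simple global symmetry $G$. A product of simple groups can be treated factor by factor. The currents belong to multiplets $(J^a,j^a_\alpha,j^a_\mu)$, with $J^a$ of dimension two. Conformal invariance is broken spontaneously at the scale $1/L$, which we hold fixed. The flat directions $h$ of the massless bound states label a family of supersymmetric vacua, in which $\vev{J^a}=h^\dagger T^ah+\dots$.

We couple this sector to fundamental fields through the Euclidean Lagrangian
\begin{equation}
{\cal L}=\frac{1}{4g^2}F^a_{\mu\nu}F^a_{\mu\nu}
+\frac{1}{\tilde g^2}\bar\lambda^a\bar\sigma^\mu D_\mu\lambda^a
+\frac{1}{2f}D^aD^a+{\cal L}_{\rm SCFT}[A,\lambda,D]\, ,
\end{equation}
with a cutoff $\Lambda$. The last term is the supersymmetric coupling to the currents. It contains $iD^aJ^a$, so that eliminating $D^a$ gives $\frac f2J^aJ^a$. Supersymmetry would require $g^2=\tilde g^2=f$, and we impose no such relation. A theory without gauginos has $\tilde g=0$. As in Ref.~\cite{sundrum}, we assume that an $R$-symmetry, possibly discrete, forbids a gaugino mass and other relevant $R$-charged operators at the cutoff.

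Let us integrate out the SCFT in the vacuum $h$, to second order in $A$, $\lambda$ and $D$. We will need only the trace of the result over gauge indices, so we may average over the $G$-orbit of the vacuum. The average removes the term linear in $D$. The quadratic term is then invariant by itself under linearized gauge and supersymmetry transformations. It must therefore be the supersymmetric kinetic term multiplied by a single function,
\begin{equation}
\frac{C(p^2)}{2\dim G}\Big[A^a_\mu(p^2\delta_{\mu\nu}-p_\mu p_\nu)A^a_\nu
+2i\bar\lambda^a\bar\sigma\cdot p\,\lambda^a+D^aD^a\Big]\, .
\label{ward}
\end{equation}
The last term identifies $C$ as the Fourier transform of the connected correlator $\vev{J^a(x)J^a(0)}$. Let $\hat C$ denote $C$ minus the contribution of the identity operator, which is the same in every vacuum. We close the loop in Eq.~(\ref{ward}) and add the tree-level exchange of $D$. To first order in the couplings, and up to a constant, this gives
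\begin{equation}
V(h)=\frac f2\vev{J^a}^2+\frac\xi2\int\frac{d^4p}{(2\pi)^4}\,\hat C(p^2)\, ,
\qquad \xi\equiv f+3g^2-4\tilde g^2\, .
\label{pot}
\end{equation}

The integral can be evaluated with the operator product expansion (OPE),
\begin{equation}
\vev{J^a}^2+\int\frac{d^4p}{(2\pi)^4}\,e^{ipx}\,\hat C(p^2)
=\sum_{K\neq1}c_K\,|x|^{\Delta_K-4}\vev{K}\, .
\label{ope}
\end{equation}
The operators $K$ are $G$-singlets and $R$-neutral. They are also scalar superconformal primaries, since no other operator has a VEV in a supersymmetric, Poincar\'e-invariant vacuum. There are no contact terms, because by dimensional analysis these can multiply only the identity.

{\it Suppose that every such $K$ has $\Delta_K>4$}, and call the lowest dimension $4+\gamma$. Then $\hat C$ falls at least as fast as $p^{-4-\gamma}$, so its integral converges. The right-hand side of Eq.~(\ref{ope}) vanishes as $x\to0$, and we obtain the sum rule
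\begin{equation}
\int\frac{d^4p}{(2\pi)^4}\,\hat C(p^2)=-\vev{J^a}^2\, .
\end{equation}
Eq.~(\ref{pot}) becomes
\begin{equation}
V(h)=\frac w2\,\vev{J^a}^2\, ,\qquad w\equiv4\tilde g^2-3g^2\, .
\label{main}
\end{equation}
Modifications of the propagators near $\Lambda$, and operators $K$ added at the cutoff, give corrections suppressed by $(\Lambda L)^{-\gamma}$.

Since $\vev{J^a}$ is quadratic in $h$, Eq.~(\ref{main}) contains no mass term. The coupling $f$ has also dropped out. No large-$N$ expansion was used.

This does not conflict with Eq.~(\ref{old}), which is computed at $N=\infty$, where $K=J^aJ^a$ has dimension exactly four. At large but finite $N$ the OPE contains $|x|^\gamma K$ with $\gamma\sim1/N$. The Fourier transform of $\ln|x|$ is $-8\pi^2/p^4$, so for $pL\gg1$
\begin{equation}
\hat C(p^2)\simeq-\frac{8\pi^2\gamma}{p^4}\,(pL)^{-\gamma}\,\vev K\, ,
\label{tail}
\end{equation}
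with $K$ normalized at the scale $1/L$. The bound states therefore decouple as a power of $p$, and not exponentially. The coefficient of this tail is small, but for $\gamma>0$ its integral is $-\vev K$, with no suppression. It cancels the mass generated at $p\sim1/L$. For $\gamma<0$ the integral is dominated by the cutoff.

\subsection{The dimension of $J^aJ^a$ in AdS$_5$}
\label{dimsec}

We now construct a theory with $\gamma>0$. We set the AdS curvature $k$ to one, so that $ds^2=(dx^2+dz^2)/z^2$. We neglect gravity, whose effect is computed in the Appendix.

The vector multiplets of a 5D supersymmetric theory are described by a cubic prepotential ${\cal F}(\Sigma)$ of their real scalars \cite{sugra}. Denoting derivatives by subscripts, the kinetic terms are ${\cal F}_{AB}\,(\frac14F^AF^B+\frac12D\Sigma^AD\Sigma^B)$. The cubic part of ${\cal F}$ is accompanied by a Chern--Simons term.

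We take the bulk gauge group SU($n$)$_1\times$SU($n$)$_2$, with $n\geq3$, equal couplings, and opposite Chern--Simons levels $\pm\kappa$:
\begin{equation}
{\cal F}=\frac{1}{2g_*^2}\tr(\Sigma_1^2+\Sigma_2^2)
+\frac{\kappa}{24\pi^2}\tr(\Sigma_1^3-\Sigma_2^3)\, .
\label{prep}
\end{equation}
Here $\tr T^aT^b=\frac12\delta^{ab}$ and $\tr T^a\{T^b,T^c\}=\frac12d_{abc}$. We add a bifundamental hypermultiplet with mass parameter $c=3/2$ in the notation of Ref.~\cite{gp}. One of its scalars, $\Phi$, is then massless. Backgrounds that preserve 4D supersymmetry obey the $D$- and $F$-flatness conditions
\begin{equation}
(z\partial_z-2){\cal F}_A+\Phi^\dagger T_A\Phi=0\, ,\qquad
z\partial_z\Phi+\Sigma_1\Phi-\Phi\Sigma_2=0\, .
\label{bps}
\end{equation}
They are solved by $\Sigma_{1,2}=0$ with a constant $\Phi\propto{\bf 1}$, which we fix by a Dirichlet condition on the UV brane.

Write $A_{1,2}=V\pm B$ and $\Sigma_{1,2}=\Sigma_V\pm\Sigma_B$. The field $V$ is the gauge field of the unbroken group $G={\rm SU}(n)$, and has coupling $g_*$. The field $B$ has a bulk mass $m\propto\Phi$, which is a free parameter. We set $B_\mu=0$ on both branes. The gauge variations of the two Chern--Simons terms then cancel, and $G$ can be gauged without adding any fermions.

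In the dual theory the VEV of $\Phi$ is an exactly marginal deformation that breaks SU($n$)$^2$ to $G$ \cite{marginal}. The single-trace multiplets are the supercurrent, the currents of $G$, a long adjoint multiplet of dimension $1+\sqrt{1+m^2}$, and a chiral singlet of dimension three and $R$-charge two. The $F$-term of the last one preserves supersymmetry and only shifts $m$. None of these multiplets provides an operator $K$. The lowest $K$ is therefore $J^aJ^a$, and the next has dimension $3+\sqrt{1+m^2}>4$.

To find $\gamma$ we compute the $1/p^4$ term of $\hat C$ in a supersymmetric state with $\vev{J^a}\neq0$. By Eq.~(\ref{ward}) we can read it off from the gauge field. Eqs.~(\ref{bps}) have the solution
\begin{equation}
\Sigma_V^a=\sigma^az^2+{\cal O}(\sigma^3)\, ,\qquad \vev{J^a}=\sigma^a/g_*^2\, .
\end{equation}
With this normalization of $J^a$, the scalar and the vector both give $C=\dim G\,\ln(\Lambda/p)/g_*^2$ at $\sigma=0$, as Eq.~(\ref{ward}) requires. The fields $\Sigma_B$ and $\Phi$ are shifted at order $\sigma^2$, in the adjoint direction.

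For a transverse mode ${\cal A}=(V,B)$ of momentum $p$, the action is $Q/2g_*^2$ with
\begin{equation}
Q=\int_0^\infty\frac{dz}{z}\Big[{\cal A}'^{T}W{\cal A}'+p^2{\cal A}^TW{\cal A}
+\frac{m^2}{z^2}B^2+z^2\,V^TM^2V\Big]\, ,
\label{Q}
\end{equation}
and $W=1+\alpha z^2+\omega z^4$. We have dropped terms that do not contribute at order $\sigma^2$, and the IR brane, whose effect at large $p$ is exponentially small. The matrix $M^2$ comes from $(D_\mu\Sigma_V)^2$. The matrices $\alpha$ and $\omega$ come from ${\cal F}_{AB}$. In particular $\alpha$ mixes $V^a$ with $B^b$, with entries
\begin{equation}
\alpha_{ab}=\rho\,d_{abc}\sigma^c\, ,\qquad \rho\equiv\frac{\kappa g_*^2}{8\pi^2}\, .
\end{equation}
The traces over the $V$ directions are
\begin{equation}
\tr M^2=n\sigma^2\, ,\qquad \tr\alpha^2=\frac{n^2-4}{n}\rho^2\sigma^2\, ,\qquad
\tr\omega\propto d_{aac}\Sigma_B^c=0\, .
\label{traces}
\end{equation}

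The quantity $g_*^2p^2C$ is the minimum of $Q$ when $V$ tends to a unit vector and $B$ to zero at $z=0$, summed over a basis of unit vectors. We set $p=1$ and restore it by dimensional analysis. At $\sigma=0$ the minimum is at $B=0$ and $V_0=zK_1(z)$, which satisfies
\begin{equation}
{\cal D}V_0\equiv-\Big(\frac{V_0'}{z}\Big)'+\frac{V_0}{z}=0\, ,\qquad
\int_0^\infty\! dz\,zV_0^2=-\int_0^\infty\! dz\,z^2V_0V_0'=\frac23\, .
\label{V0}
\end{equation}
The terms $M^2$ and $\omega$ are already of order $\sigma^2$, and can be evaluated on $V_0$. The first gives $\frac23M^2$. The second gives $\omega\int z^3(V_0'^2+V_0^2)=-4\omega\int z^2V_0V_0'=\frac83\omega$.

The mixing term must be taken to second order. After an integration by parts, the terms that depend on $B$ are
\begin{equation}
Q_B=\int_0^\infty dz\Big[B\,{\cal D}B+\frac{m^2}{z^3}B^2-4\alpha V_0'B\Big]\, .
\end{equation}
Eq.~(\ref{V0}) implies ${\cal D}(z^2V_0)=-4V_0'$. Hence for $m=0$ the minimum lies exactly at $B\propto z^2V_0$. For any $m$, the trial function $B=a\,z^2V_0$ gives
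\begin{equation}
Q_B=\frac83\Big[\Big(1+\frac{m^2}{4}\Big)a^2+\alpha\, a\Big]\, .
\end{equation}
Minimizing over $a$ bounds the true minimum from above. The value at $m=0$ bounds it from below. The minimum is thus $-\frac23\zeta\alpha^2$, where $\zeta$ depends only on $m$ and
\begin{equation}
\frac{1}{1+m^2/4}\leq\zeta\leq1\, .
\end{equation}

Collecting the three terms, we have $\hat C=\frac{2}{3}\tr(M^2+4\omega-\zeta\alpha^2)/(g_*^2p^4)$. We compare this with Eq.~(\ref{tail}), where at leading order $\vev K=\vev{J^a}^2$, and find
\begin{equation}
\gamma=-\frac{g_*^2}{12\pi^2}\,\frac{\tr(M^2+4\omega-\zeta\alpha^2)}{\sigma^2}\, .
\label{general}
\end{equation}
With the traces (\ref{traces}) this is
\begin{equation}
\gamma=\frac{g_*^2}{12\pi^2}\left[\frac{n^2-4}{n}\,\zeta\rho^2-n\right]\, .
\label{gamma}
\end{equation}
For $\rho=0$ we recover the value that Sundrum obtained from the scalar four-point function \cite{sundrum}. The Chern--Simons term contributes with the opposite sign. In the Appendix we check it against a binding energy in global AdS, and against $N=4$ super-Yang--Mills theory.

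It follows that $\gamma>0$ whenever
\begin{equation}
\rho^2>\frac{n^2}{n^2-4}\Big(1+\frac{m^2}{4}\Big)\, .
\label{cond}
\end{equation}
For SU(3) with $m=1$, any $\rho>3/2$ will do. This does not require strong coupling. At fixed $\rho$ and $m$ the whole bulk action is proportional to $1/g_*^2\sim N/16\pi^2$, so that loop corrections to Eq.~(\ref{gamma}) vanish as $N\to\infty$. Higher-derivative terms are suppressed by powers of the 5D cutoff. These theories therefore satisfy the assumption of Section~\ref{sumsec}.

\subsection{The flow from the UV brane}

When $\ln\Lambda L$ is large, the logarithms that appear at higher orders in $g^2$ must be resummed. This will also give the leading correction to Eq.~(\ref{main}). We lower the cutoff to $\mu$, and define $t=\ln(\Lambda/\mu)$ and $\tau=1/g_*^2$.

The identity term in $C$ adds $\tau\,dt$ to each of $1/g^2$, $1/\tilde g^2$ and $1/f$. By Eqs.~(\ref{pot}) and (\ref{tail}), a momentum shell also adds $-\frac12\gamma\,\xi\,J^aJ^a\,dt$ to the Lagrangian. Hence
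\begin{equation}
\frac{dg^2}{dt}=-\tau g^4\, ,\qquad \frac{d\tilde g^2}{dt}=-\tau\tilde g^4\, ,\qquad
\frac{df}{dt}=-\tau f^2-\gamma\,(f+3g^2-4\tilde g^2)\, .
\label{rg}
\end{equation}
Equations of this form were given in Ref.~\cite{sundrum}. The ratios $1:3:-4$ in the last term follow from Eq.~(\ref{ward}). The terms we omit, such as loops of fundamental fields, are smaller by $1/N$ than those we keep. Using $\xi=f-w$ and the identity $w^2-4\tilde g^4+3g^4=12(\tilde g^2-g^2)^2$, we obtain
\begin{equation}
\frac{d\xi}{dt}=-\big[\gamma+\tau(f+w)\big]\,\xi-12\tau(\tilde g^2-g^2)^2\, .
\label{xieq}
\end{equation}

Take $\gamma>0$ and any initial couplings with $f\geq0$ and $w\geq0$. Both signs are preserved by the flow: $w$ has the sign of $4/g^2-3/\tilde g^2$, which increases, and at $f=0$ we have $df/dt=\gamma w\geq0$. The damping rate in Eq.~(\ref{xieq}) is then at least $\gamma$, so that
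\begin{equation}
|\xi(t)|\leq|\xi(0)|\,e^{-\gamma t}
+12\tau\int_0^tdt'\,e^{-\gamma(t-t')}\big[\tilde g^2(t')-g^2(t')\big]^2\, .
\end{equation}
For $\gamma t\gg1$ the couplings vary little over an interval $1/\gamma$, because $\tau g^2$ and $\tau\tilde g^2$ are at most $1/t$. The solution of Eq.~(\ref{xieq}) then approaches
\begin{equation}
\xi\simeq-\frac{12\tau}{\gamma}\,(\tilde g^2-g^2)^2\, ,
\label{xisol}
\end{equation}
up to relative corrections of order $1/\gamma t$ and terms of order $e^{-\gamma t}$.

The flow thus enforces $\xi=0$ at order $g^2$. This is Veltman's condition for the cancellation of the quadratic divergence \cite{veltman}, and it holds long before $\tilde g$ and $g$ become equal. (A different use of conformal dynamics for this purpose was proposed in Ref.~\cite{lcs}.) As $t\to\infty$, both $\tilde g^2/g^2$ and $f/g^2$ tend to one. Supersymmetry is therefore attractive in the infrared, and the instability of Ref.~\cite{sundrum} is absent.

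\section{The SM with a screened Higgs mass}

Let us apply these results to a slice of AdS$_5$ of length $\ell=\pi kR=\ln\Lambda L$. We place the Higgs and top multiplets on the IR brane. The other fermions come from bulk hypermultiplets with $c-\frac12\gg g_*^2/12\pi^2$. The singlet bilinears that these add have dimension $3+2c>4$, and their mixing with the fundamental fermions dies off as a power of $\mu$.

To obtain the Higgs mass parameter we run down to $\mu\sim1/L$ and use Eq.~(\ref{pot}) with the tree-level $\hat C$. The gauge field with unit boundary value and a Neumann condition at $z=L$ is
\begin{equation}
V(z)=pz\Big[K_1(pz)+\frac{K_0(pL)}{I_0(pL)}I_1(pz)\Big]\, ,\qquad V(L)=\frac{1}{I_0(pL)}\, .
\end{equation}
A brane field with quadratic Casimir $C_2$ therefore gives $\hat C=2C_2|h|^2/[p^2I_0^2(pL)]$, and
\begin{equation}
m_H^2=\frac{{\cal I}\,C_2}{8\pi^2}\,\frac{\xi(\ell)}{L^2}\, ,\qquad
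{\cal I}=\int_0^\infty\frac{u\,du}{I_0^2(u)}\simeq1.26\, .
\label{mass}
\end{equation}
With $\xi=4g^2$, $g^2=0.42$ and $C_2=3/4$ this reproduces Eq.~(\ref{old}). The value of $\xi(\ell)$ depends on the sign of $\gamma$ and on the light spectrum. We consider three cases.

\subsection*{a) Screening with light gauginos}

A hypercharge factor would make $J_Y$ a relevant singlet. This is the known $D$-term problem, which is solved by enlarging the gauge group \cite{sundrum}. We take $G={\rm SU}(3)_C\times{\rm SU}(3)_L\times{\rm SU}(3)_R$, broken supersymmetrically to the SM group on the IR brane. Each factor is realized in the bulk as in Section~\ref{dimsec}, and satisfies Eq.~(\ref{cond}).

By Eqs.~(\ref{xisol}) and (\ref{mass}), each factor contributes
\begin{equation}
m_H^2=-\frac{3\,{\cal I}\,C_2}{2\pi^2}\,\frac{(\tilde g^2-g^2)^2}{\gamma\,g_*^2}\,\frac{1}{L^2}\, ,
\label{result}
\end{equation}
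with the couplings evaluated at $1/L$. This is Eq.~(\ref{new}). Corrections in $1/N$ cannot bring back a term of order $g^2$, since Eq.~(\ref{main}) holds at finite $N$.

Let $r=\tilde g^2/g^2$. This ratio is a free parameter, set by the kinetic terms on the UV brane. We compare Eq.~(\ref{result}) with the one-loop mass of the same gauge factor in the setting of Ref.~\cite{gp}, where $\xi=4g^2$:
\begin{equation}
\frac{|m_H^2|}{m^2_{H,\,\rm 1-loop}}=\frac{3(r-1)^2g^2}{\gamma\,g_*^2}\leq\frac{3(r-1)^2}{\gamma\,\ell}\, .
\label{ratio}
\end{equation}
The little hierarchy now grows with the length of the extra dimension. The sign of Eq.~(\ref{result}) favours electroweak breaking. The same sign applies to the stops, which must receive a positive mass from another source, such as the gluino mass.

The quartic coupling follows from Eq.~(\ref{main}). The scalars of the heavy vector multiplets adjust to minimize the potential at fixed SM $D$-terms. For hypercharge this gives $1/w_Y=1/(3w_L)+4/(3w_R)$, which is the relation obeyed by the gauge couplings. If $r$ is the same for the two electroweak factors, the whole MSSM quartic is multiplied by $4r-3$. With two doublets in the decoupling limit,
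\begin{equation}
m^2_{\rm Higgs}=(4r-3)\,m_Z^2\cos^22\beta\, .
\end{equation}
At large $\tan\beta$ this equals $(125\ {\rm GeV})^2$ for $r\simeq1.22$, before top loops are added. Neither a singlet, as in most of Refs.~\cite{later}, nor a heavy stop is needed. The hard breaking that raises the quartic coupling induces no one-loop mass.

As an illustration, take $\ell=35$, $g^2=0.42$, $r=1.22$, $g_*^2=18$, $\kappa=8$ and $m=1$. Then $\rho\simeq1.82$, and Eq.~(\ref{gamma}) gives $0.21<\gamma<0.39$. The ratio (\ref{ratio}) is below $0.016$. At leading order this allows $1/L$ to be about eight times larger for the same induced mass.

\subsection*{b) Screening without gauginos}

The cancellation itself does not need gauginos. Set $\tilde g=0$, and suppose that at the cutoff $12\tau g^2\leq\gamma$ and $f\geq0$. At $f=-\gamma/2\tau$, Eq.~(\ref{rg}) gives $df/dt=\gamma(\gamma-12\tau g^2)/4\tau\geq0$, so $f$ never falls below this value. The damping rate in Eq.~(\ref{xieq}) is then at least $\gamma/4$, and for large $\gamma\ell$ we again reach Eq.~(\ref{result}).

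The quartic coupling is now $w=-3g^2$, however. This case is viable only if other interactions provide a larger positive quartic. We have not constructed such a model.

\subsection*{c) No gauginos and no Chern--Simons term}

This is the gauge sector of Ref.~\cite{gp}, where we assume that the hypercharge $D$-term has been cancelled. For SU(2)$_L$ we have $\gamma=-g_*^2/6\pi^2$, and there is no screening. Eq.~(\ref{rg}) can nevertheless be solved exactly, beyond the linear regime studied in Ref.~\cite{sundrum}.

Without kinetic terms on the UV brane, $g^2=1/\tau t$. Setting $\tau f=d\ln u/dt$ and $s=|\gamma|t$, we find $su''-su'-3u=0$. The solution with $f/g^2\to1$ on the UV brane is $u=s\,e^s(s^2+6s+6)$, as can be checked by substitution. Since $f/g^2=su'/u$, on the IR brane
\begin{equation}
\frac{f}{g^2}=s+\frac{3s^2+12s+6}{s^2+6s+6}\, ,\qquad s=\frac{g^2\ell^2}{6\pi^2}\, .
\label{closed}
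\end{equation}
This sums all powers of $g^2\ell^2$. At large $s$ the growth of $f$ stops at the non-supersymmetric fixed point $f=|\gamma|g_*^2$.

For a single doublet the $D$-terms give $m^2_{\rm Higgs}=m_Z^2+(f/g^2-1)\,m_W^2$. This reaches 125 GeV at $s\simeq0.66$, or $\ell\simeq10$, and exceeds it for a longer extra dimension. The gauge contribution to $m_H^2$ is then only $28\%$ above Eq.~(\ref{old}). With the fermions localized as we have assumed, the bound of 120 GeV therefore does not hold even in the minimal model.

\subsection{Range of validity}

Eq.~(\ref{main}) is exact in the strong dynamics. Eqs.~(\ref{gamma}), (\ref{result}) and (\ref{closed}) are leading terms in $1/N$. For a Planck-sized hierarchy the measured gauge couplings require $g_*^2\gtrsim15$, and the 5D expansion is then only marginally under control. The omitted terms of order $g^4$ change the ratio (\ref{ratio}) by an amount of order $g^2/g_*^2\sim1/\ell$, which is comparable to the value quoted above. Our numerical examples should therefore be read as estimates.

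We have treated only the gauge contributions. Gaugino and stop masses add the usual logarithmic terms to $m_H^2$, and these do not grow as $1/L^2$. A complete model must generate those masses, the $\mu$-term and the flavour structure, and must stabilize the radius. Bulk fermions with $c$ close to $1/2$, the value chosen in Ref.~\cite{gp}, add nearly marginal singlets that mix with $J^aJ^a$. We have not included this mixing.

\section{Conclusion}

We have shown that the one-loop Higgs mass of partly supersymmetric theories can be eliminated. If all the singlet scalar primaries in the product of two currents are irrelevant, the potential at order $g^2$ is $\frac12(4\tilde g^2-3g^2)\vev{J^a}^2$, which contains no mass term. This condition is met by anomaly-free AdS$_5$ theories with a sufficiently large Chern--Simons level.

In these theories the gauge contribution to $m_H^2$ is of order $g^4$, for hard supersymmetry breaking of order one. Emergent supersymmetry is stable for an arbitrarily large hierarchy. With light gauginos, the observed Higgs mass can be attributed to a gaugino coupling about $10\%$ larger than the gauge coupling, which could be tested in the chargino and neutralino sector. Whether condition (\ref{cond}) can be realized in string theory remains open.

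\section*{Appendix: Two checks of the anomalous dimension}

Eq.~(\ref{general}) holds with $\zeta=1$ whenever $\alpha$ mixes $V$ with massless vectors, including $V$ itself. The reason is that the induced field vanishes on the boundary and obeys the same equation as $B$.

\subsubsection*{The binding energy in global AdS}

Take one vector multiplet with $g_*^2{\cal F}=\frac12\Sigma^2+\frac d6\Sigma^3$. Eq.~(\ref{bps}) gives $\Sigma+\frac d2\Sigma^2=\sigma z^2$. Since $W=1+d\Sigma$, we have $\alpha=d\sigma$ and $\omega=-\frac12d^2\sigma^2$. Eq.~(\ref{general}) then predicts $\gamma=\delta^2/4\pi^2$, where $\delta=g_*d$.

The same number is the energy shift of the lowest two-scalar state in global AdS \cite{fs}, which can be computed without Eq.~(\ref{ward}). The action for $\Sigma(z)$ is $\int dz\,z^{-5}[(z\partial_z-2){\cal F}']^2/2{\cal F}''$. An integration by parts gives the potential $2{\cal F}'^2/{\cal F}''-8{\cal F}$. In terms of the canonical field $\phi$, defined by $\Sigma/g_*=\phi-\frac\delta4\phi^2+\frac{\delta^2}{6}\phi^3+\dots$, it reads
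\begin{equation}
-2\phi^2-\frac{\delta}{3}\phi^3+\frac{17\delta^2}{24}\phi^4+\dots\, .
\end{equation}

Let $\theta$ be the conformal radial coordinate of global AdS, and $x=\cos^2\theta$. The lowest mode is $\psi=x\,e^{-2it}/\sqrt{2\pi^2}$, and the measure is $\pi^2(1-x)\,dx/x^3$. The contact integral is $I=\int|\psi|^4=1/24\pi^2$. The exchanges follow from
\begin{equation}
(-\nabla^2-4)\,x=4x^2\, ,\qquad (-\nabla^2-4)\,x^2e^{-4it}=-4x^2e^{-4it}\, ,
\end{equation}
which give $\frac34I$ for each of the $t$ and $u$ channels, and $-\frac14I$ for the $s$ channel. The energy shift is
\begin{equation}
\frac12\Big[17\delta^2-(2\delta)^2\Big(\frac34+\frac34-\frac14\Big)\Big]I=\frac{\delta^2}{4\pi^2}\, ,
\end{equation}
in agreement with the prediction.

\subsubsection*{Gravity and $N=4$ super-Yang--Mills theory}

Gauged supergravity with massless vector multiplets is defined by a cubic form
\begin{equation}
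{\cal V}=Y_0^3-\tfrac32Y_0Y^aY^a+\dots\, .
\end{equation}
The omitted terms are cubic in $Y^a$ and give the Chern--Simons contribution found above. The supersymmetric backgrounds are \cite{behrndt}
\begin{equation}
ds^2={\cal V}^{2/3}(dx^2+dz^2)\, ,\quad {\cal V}_0=3q\, ,\quad {\cal V}_a=-3b_a\, ,\quad dz=-\frac{dq}{2{\cal V}}\, ,
\end{equation}
with $q$ a radial coordinate and $b_a$ constant. To second order in $b$,
\begin{equation}
\frac{Y^a}{Y_0}=\frac{b_a}{q}\, ,\quad
Y_0=q^{1/2}\Big(1+\frac{b^2}{4q^2}\Big)\, ,\quad
{\cal V}=q^{3/2}\Big(1-\frac{3b^2}{4q^2}\Big)\, .
\end{equation}
Hence $z=q^{-1/2}(1+3b^2/20q^2)$ and $zY_0=1+\frac25b^2z^4$.

The gauge kinetic matrix is $W_{IJ}=\frac z3({\cal V}_I{\cal V}_J/{\cal V}-{\cal V}_{IJ})$. It gives $\omega_{ab}=\frac25b^2\delta_{ab}+3b_ab_b$, and a mixing $\alpha_{a0}=-2b_a$ with the graviphoton. Therefore $\tr(4\omega-\alpha^2)=\frac85(\dim G+5)\,b^2$. For an Einstein term $\frac12M_5^3R$, the scalar kinetic term implies $\sigma^2/g_*^2=\frac32M_5^3b^2$, and the central charge is $c_T=\pi^2M_5^3$. For a single SU($n$) at level $\kappa$ we then find
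\begin{equation}
\gamma=\frac{g_*^2}{12\pi^2}\left[\frac{n^2-4}{n}\Big(\frac{\kappa g_*^2}{16\pi^2}\Big)^2-n\right]
-\frac{4(n^2+4)}{45\,c_T}\, .
\label{grav}
\end{equation}
Gravity is negligible when $g_*^2M_5^3\gg n$, as we assumed in the text.

Seen as an $N=1$ theory, $N=4$ super-Yang--Mills theory with $N_c$ colours has an SU(3) flavour symmetry with $N_c^2$ chiral triplets. Thus $\kappa=N_c^2$, $g_*^2=16\pi^2/N_c^2$ and $c_T=N_c^2/4$. Eq.~(\ref{grav}) gives
\begin{equation}
N_c^2\,\gamma=\frac{20}{9}-4-\frac{208}{45}=-\frac{32}{5}\, .
\end{equation}
This can be compared with known results at strong coupling. The $J^a$ are eight of the twenty operators of dimension two. Among the scalar bilinears of these twenty, the SO(6) singlet has anomalous dimension $-16/N_c^2$ and the others have none \cite{n4}. The operator $J^aJ^a$ has squared overlap $8/20$ with the singlet. The coefficient of $\ln|x|$ in the OPE measures its mean anomalous dimension, which is $-\frac{8}{20}\cdot16/N_c^2=-32/(5N_c^2)$. The two values agree, and the agreement requires the positive Chern--Simons term $20/9$.

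\end{document}
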